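\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}\newtheorem{Rem}[Thm]{Remark}
\begin{document}

\title[Analyticity of homogeneous sets]{On the analyticity of locally homogeneous sets and CR-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a locally closed subset of a real-analytic manifold, whose germs are pairwise equivalent under ambient real-analytic diffeomorphisms, is a real-analytic submanifold. This settles the analytic case of a conjecture of Skopenkov. In particular, a locally closed subset of a complex manifold with pairwise biholomorphically equivalent germs is a real-analytic CR-manifold, and is locally an orbit of a finite-dimensional Lie group.
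\end{abstract}

\maketitle

\section{Introduction}

This paper shows that local homogeneity under analytic maps forces a set to be real-analytic. Extending a result of A.~V.~Loboda \cite{L} on hypersurfaces in $\C^2$, D.~Zaitsev \cite{Z} proved that a real-analytic CR-manifold with pairwise equivalent germs carries a transitive local Lie group action near each point. Analyticity is essential to that proof, which rests on the theory of semianalytic sets. It is also a consequence of the conclusion. This suggests a question in the spirit of Hilbert's fifth problem: does the equivalence of germs alone produce both the analyticity and the Lie group?

In finite smoothness the regularity question is settled. D.~Repov\v s, A.~Skopenkov and E.~\v S\v cepin \cite{RSS} showed that locally closed $C^1$-homogeneous sets are $C^1$-submanifolds. Skopenkov \cite{S} conjectured the same for the class $C^r$ and for the analytic category, and A.~Wilkinson \cite{W} proved the $C^r$ case. The analytic case was taken up by G.~Della Sala \cite{D}. He proved it for curves in $\C$ homogeneous under biholomorphisms, and for plane curves homogeneous under affine maps or analytic shears. His method shows that the isotropy group of a nonanalytic homogeneous curve would have at most two elements, and then obtains a vector field by H.~Cartan's theory \cite{C}. As he points out, nowhere analytic curves can have infinite isotropy in the full group of analytic diffeomorphisms. To our knowledge, the conjecture has remained open even for curves in $\R^2$. We prove it in all dimensions and codimensions.

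\begin{Def}
A subset $K$ of a real-analytic manifold $M$ is {\em analytically homogeneous} if for all $p,q\in K$ there is a real-analytic diffeomorphism $f\colon U\to V$ between neighborhoods of $p$ and $q$ in $M$ with $f(p)=q$ and $f(K\cap U)=K\cap V$. If $M$ is complex and $f$ is biholomorphic, the germs $(K,p)$ and $(K,q)$ are called {\em biholomorphically equivalent}.
\end{Def}

Nothing is assumed about the dependence of $f$, $U$ and $V$ on the points. Submanifolds are understood to have pure dimension. Our main result is the following.

\begin{Thm}\label{main}
A locally closed subset of a real-analytic manifold is analytically homogeneous if and only if it is a real-analytic submanifold.
\end{Thm}

Together with \cite{Z}, this answers the question above for subsets of complex manifolds.

\begin{Thm}\label{cr}
For a connected locally closed subset $K$ of a complex manifold $M$, the following are equivalent:
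\begin{enumerate}
\item[(i)] the germs of $K$ at any two points are biholomorphically equivalent;
\item[(ii)] $K$ is a real-analytic CR-submanifold whose germs at any two points are real-analytically CR-equivalent;
\item[(iii)] near every $p\in K$, the set $K$ is the local orbit of $p$ under a local action of a finite-dimensional Lie group by biholomorphisms.
\end{enumerate}
\end{Thm}

Theorem~\ref{main} applies to every locally closed orbit of an arbitrary group of analytic diffeomorphisms. It also yields the regularity of invariant structures.

\begin{Cor}\label{sections}
A continuous section of a real-analytic fiber bundle is real-analytic if its image is homogeneous under fiber-preserving local real-analytic diffeomorphisms.
\end{Cor}

Thus a continuous tensor field, distribution or connection is analytic as soon as its local analytic automorphisms act transitively. Likewise, a homeomorphism conjugating a transitive group of analytic diffeomorphisms to a group of analytic diffeomorphisms is analytic.

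Transitivity cannot be replaced by density of all orbits. The function $\phi(x)=\sum_j \exp(-2^{j/2})\cos (2^jx)$ is smooth and not analytic. Its graph is preserved by the maps $(x,y)\mapsto(x+a,\,y+\phi(x+a)-\phi(x))$, which are analytic for all $a\in2\pi\Z[1/2]$. Nor can formal equivalence be used in Theorem~\ref{cr}(i), since all germs of smooth curves in $\C$ are formally equivalent.

The proof approximates $K$ by complex manifolds of fixed size, through an iteration on shrinking domains as in KAM theory. Symmetries close to the identity give a differential system that $K$ satisfies up to a very small error. Two obstacles prevent us from simply integrating it. The system has poles, which we remove by moving them with symmetries. It may also have rapidly oscillating solutions, such as tightly wound helices. We show that these arise from invariant closed $1$-forms, and exclude them by a symmetry that moves points by a fraction of the wavelength.

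In \S\ref{tools} we collect known results and elementary estimates. In \S\ref{small} we construct symmetries close to the identity and a first approximation of $K$. In \S\ref{structure} we describe invariant connections on the normal bundle. The inductive step, which is the core of the argument, is proved in \S\ref{core}. The results stated above are deduced in \S\ref{proofs}.

\section{Smooth homogeneity and estimates for holomorphic maps}\label{tools}

We write $B(\zeta,R)$ for a complex ball, $B(R)=B(0,R)$, and $\Pi(R)\subset\C^d$ for the polydisc of radius $R$ about $0$. The letters $C$ and $c$ denote positive constants that may change from line to line. We use the following two known results.

\begin{Thm}[\cite{RSS,W}]\label{smooth}
A locally closed subset of a smooth manifold that is homogeneous under ambient local $C^\infty$-diffeomorphisms is a $C^\infty$-submanifold.
\end{Thm}

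\begin{Rem}\label{graph}
Suppose that the subset is the image of a continuous section over a manifold and that the diffeomorphisms preserve the fibration. Then its projection to the base is a bijection of constant rank, hence a diffeomorphism. So the section is smooth.
\end{Rem}

\begin{Thm}[a case of Skoda's division theorem \cite{Sk}]\label{skoda}
Let $f=(f_1,\dots,f_p)$ be holomorphic on a ball $B\subset\C^d$, with $0<\delta\le|f|\le L$. Then there are holomorphic functions $c_l$ on $B$ with $\sum c_lf_l=1$ and
$$\int_B\sum|c_l|^2\le2\,\mathrm{vol}(B)\,(L/\delta)^{4d}\delta^{-2}.$$
\end{Thm}

The next two lemmas are standard forms of propagation of smallness. In both, $0<\eps\le 1$.

\begin{Lem}\label{propagation}
Let $f$ be holomorphic on $B(1)\subset\C^d$ with $|f|\le1$.
\begin{enumerate}
\item[(i)] If $|f|\le\eps$ at the real points, then $|f(z)|\le\eps^{1-C|z|}$ for $|z|\le c$.
\item[(ii)] If $|f|\le\eps$ on $B(z_0,\delta)\subset B(1)$, then $|f(z)|\le\eps^{c(1-|z|)(1-|z_0|)/\log(2/\delta)}$ on $B(1)$.
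\end{enumerate}
\end{Lem}

\begin{proof}
For (i), write $z=x+iy$ and apply the two-constants theorem on a half-disc in the line $\tau\mapsto x+\tau y/|y|$. For (ii), move $z_0$ to $0$ by an automorphism of the ball. The image of $B(z_0,\delta)$ contains $B(\delta/2)$, and the image $w$ of $z$ satisfies $1-|w|^2\ge(1-|z|)(1-|z_0|)/4$. Now apply the three circles theorem.
\end{proof}

\begin{Lem}\label{lattice}
Let $f$ be holomorphic on $\Pi(R)$ with $|f|\le1$, and let $1\le l\le R/4$ be an integer. If $|f|\le\eps$ on $\Z^d\cap[-l,l]^d$, then $|f|\le C^l(\eps+(l/R)^l)$ on $\Pi(1)$.
\end{Lem}

\begin{proof}
On the unit disc, Lagrange interpolation at $-l,\dots,l$ has norm at most $C^l$. By Hermite's formula its remainder is at most $(Cl/R)^{2l+1}$. Apply this in each variable in turn.
\end{proof}

We also need to interpolate iterates of maps close to the identity. For a single map this idea is familiar from averaging theory, see \cite{N,GV}.

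\begin{Lem}\label{interpolation}
Fix $R>0$. Let $g_1,\dots,g_d\colon B(R)\subset\C^n\to\C^n$ be holomorphic with $|g_\alpha-\id|\le\eta$, and let $k\ge1$ be an integer with $k\eta\le c$. Then there is a holomorphic map $\Phi\colon\Pi(2k)\times B(R/2)\to\C^n$ such that
$$\Phi(\nu,\cdot)=g^\nu:=g_1^{\nu_1}\circ\dots\circ g_d^{\nu_d}\quad\text{for }\nu\in\Z^d\cap[-k,k]^d$$
and, with $\delta(\zeta)=\max_\alpha|g_\alpha(\zeta)-\zeta|$,
\begin{equation}\label{linear}
\Big|\Phi(s,\zeta)-\zeta-\sum s_\alpha(g_\alpha(\zeta)-\zeta)\Big|\le C\eta k^2\delta(\zeta).
\end{equation}
\end{Lem}

\begin{proof}
Newton's interpolation formula with nodes $0,1,-1,2,-2,\dots$ reads
$$T^s=\sum_{a=0}^{2k}p_a(s)\,T^{-\lfloor a/2\rfloor}(T-1)^a,\qquad s\in\Z,\ |s|\le k.$$
Here $p_0=1$, $p_1=s$, and the polynomials $p_a$ satisfy $|p_a(s)|\le(3k)^a/a!$ for complex $|s|\le2k$. Substitute $s=s_\alpha$ and $T=T_\alpha$, where $T_\alpha F=F\circ g_\alpha$. Define $\Phi$ by applying the resulting operators to $\id$ in the order $\alpha=1,\dots,d$. The terms of total order at most $1$ are those subtracted in \eqref{linear}.

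Consider a term of total order $a\ge2$ at a point $\zeta$, and put $\delta=\delta(\zeta)$. It vanishes if $\delta=0$. Otherwise, since $|Dg_\alpha-I|\le C\eta$, we have $|g_\alpha^{\pm1}-\id|\le2\delta$ on $B(\zeta,c\delta/\eta)$. The term contains at most $2a$ operators, and for each of them we give up the fraction $1/(4a)$ of this radius. The first difference is bounded by $2\delta$. By Cauchy's estimate, each further factor $T_\alpha-1$ multiplies the bound by at most $Ca\eta$. The sum of all these terms is therefore at most
$$\sum_{a\ge2}2\delta(Ca\eta)^{a-1}(3dk)^a/a!\le C\eta k^2\delta.\qedhere$$
\end{proof}

\section{Small symmetries and their properties}\label{small}

Until \S\ref{proofs}, $K$ denotes a small piece of a smooth graph
\begin{equation}\label{K}
K=\{(x,\phi(x)):x\in\R^d\}\subset\C^d_x\times\C^{n-d}_y,\qquad\phi(0)=0,\quad D\phi(0)=0,
\end{equation}
where $d\ge1$ and $\phi$ may be complex-valued. Components of maps and vector fields are indicated by superscripts.

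A {\em symmetry} is a germ of a biholomorphism of $\C^n$ taking a germ $(K,p)$ onto a germ $(K,q)$. A {\em pseudogroup} of symmetries is a set $G$ of symmetries that is closed under composition and inversion and contains, with each germ, the germs of a representative at nearby points of $K$. A holomorphic map is said to belong to $G$ if all its germs at points of $K$ do. Given a ball $U$ about $0$, we put $\|g\|=\sup_U|g-\id|$.

\begin{Def}\label{rich}
A {\em $d$-tuple of scale $t$} consists of maps $g_1,\dots,g_d\in G$, defined on $U$, with
$$|g_\alpha(0)|\le C_0t,\qquad|\det(g_1^x(0),\dots,g_d^x(0))|\ge t^d/C_0.$$
Its norm is $\max\|g_\alpha\|$. We call $G$ {\em rich} if, for some $U$, $C_0\ge1$, $N\ge1$ and $0<\theta<1$, the following hold:
\begin{enumerate}
\item[(a)] for $q\in K$ near $0$ there are $f_q\in G$, defined on $U$, with $f_q(0)=q$ and $\|f_q\|\to0$ as $q\to0$;
\item[(b)] for every small $\eta>0$, there is a $d$-tuple of scale $\theta^j$ and norm at most $\eta$ for all but at most $(\log1/\eta)^N$ integers $j\ge0$.
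\end{enumerate}
\end{Def}

Richness is preserved when $U$ and $K$ are shrunk. By (b), for each small $\eta$ there is a $d$-tuple of norm at most $\eta$ whose scale satisfies
\begin{equation}\label{scale}
\exp\big(-C(\log1/\eta)^N\big)\le t\le\eta.
\end{equation}

\begin{Pro}\label{isrich}
If the pseudogroup $G$ of all symmetries is transitive on $K$, then it is rich.
\end{Pro}

\begin{proof}
We start with a category argument, as in \cite{D}. Let $K_1$ be a compact neighborhood of $0$ in $K$. Let $\mathcal F_l$ be the set of holomorphic maps $f$ on $B(1/l)$ with $|f|\le l$, $|\det Df(0)|\ge1/l$ and $f(K\cap B(1/l))\subset K_1$. These families are compact, and the sets $\{f(0):f\in\mathcal F_l\}$ cover the interior of $K_1$. One of these sets therefore contains a neighborhood of an interior point $p$.

Compose the corresponding maps with a fixed symmetry taking $p$ to $0$, and apply the inverse function theorem to them and to their restrictions to $K$. We obtain a compact family $\mathcal F$ whose members, together with their inverses, belong to $G$ and are uniformly bounded on a fixed ball about $0$. The points $f(0)$, $f\in\mathcal F$, fill a neighborhood of $0$ in $K$. Taking this neighborhood small, we may assume that all compositions below are defined on a fixed ball $U$.

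Truncate Taylor series at degree $C\log1/\eta$ and round the coefficients (cf.\ \cite{KT}). This covers $\mathcal F$ by at most $\exp(C(\log1/\eta)^{n+1})$ compact sets of diameter at most $\eta$ in the supremum norm of a smaller fixed ball. For one of them, say $\mathcal F'$, the compact set $S=\{f(0):f\in\mathcal F'\}\subset K$ has measure
\begin{equation}\label{measure}
|S|\ge\exp\big(-C(\log1/\eta)^{n+1}\big).
\end{equation}
For $f,f'\in\mathcal F'$, the map $f^{-1}f'$ is $C\eta$-close to the identity on a fixed ball.

To prove (a) we use Steinhaus' argument. Choose $f_0\in\mathcal F'$ such that $f_0(0)$ is a density point of $S$. Then $S_0=f_0^{-1}(S)$ has density $1$ at $0$, and each of its points has the form $g(0)$ with $g\in G$ that is $C\eta$-close to the identity. Let $f\in\mathcal F$ and $q=f(0)\ne0$. As $q\to0$, both $S_0$ and $f(S_0)$ fill a proportion tending to $1$ of $K\cap B(q,|q|)$. Hence $g(0)=f(g'(0))$ for two such maps $g,g'$. The map $(fg'^{-1}f^{-1})g$ sends $0$ to $q$ and has norm at most $C\eta$. Since $\eta$ is arbitrary, (a) follows.

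To prove (b), identify $K$ with its projection to $\R^d$. Divide $\R^d$ into nested grids of cubes of side $\theta^j$, where $1/\theta$ is a large integer, and fix a small $c_1>0$. Suppose that a cube of side $\theta^j$ contains points $q_\alpha=f_\alpha(0)$, $f_\alpha\in\mathcal F'$, $0\le\alpha\le d$, with $|\det(q_\alpha-q_0)|\ge c_1\theta^{jd}$. If $j$ exceeds a fixed constant, the maps $f_0^{-1}f_\alpha$ then form a $d$-tuple of scale $\theta^j$ and norm at most $C\eta$.

If no cube of side $\theta^j$ contains such points, the part of $S$ in each cube lies in a slab of width $Cc_1^{1/d}\theta^j$. For small $c_1$ and $\theta$, it then meets at most half of the subcubes of the next generation. If this happens for $J$ values of $j$, then $|S|\le C2^{-J}$. Comparison with \eqref{measure} gives (b) with $N=n+2$.
\end{proof}

We next show that $K$ is extremely close to a complex manifold on certain small balls.

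\begin{Pro}\label{first}
Let $G$ be rich and $\eta$ small. If there is a $d$-tuple of norm at most $\eta$ and scale $t\le\eta$, then there is a holomorphic map $\psi\colon B(t\eta^{-1/4})\subset\C^d\to\C^{n-d}$ with $\psi(0)=0$, $|D\psi|\le C\eta^{1/2}$ and
$$|\phi-\psi|\le t\exp(-\eta^{-1/10})\quad\text{at the real points.}$$
\end{Pro}

\begin{proof}
Put $k=\lfloor\eta^{-1/2}\rfloor$ and $l=\lceil\eta^{-1/10}\rceil$, and apply Lemma~\ref{interpolation}. On $\Pi(k)$, the map $\Phi(s,0)$ differs from $\sum s_\alpha g_\alpha(0)$ by $O(t)$, and its derivative differs by $O(t/k)$. Moreover $g^x_\alpha(0)$ is real and $g_\alpha^y(0)=O(t^2)$. Hence the image of $\Phi(\cdot,0)$ contains the graph of a holomorphic map $\psi$ on $B(2ctk)$ with $|D\psi|\le C\eta^{1/2}$. Every point of $K$ over $B(ctk)$ lies within $Ct$ of a point $g^\nu(0)$, which belongs both to $K$ and to this graph.

Put $u=\phi-\psi$ and $\mu(R)=t^{-1}\max\{|u(x)|:x\in\R^d,\ |x|\le tR\}$. Then $\mu(R)\le R$ for $R\le ck$. We claim that
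\begin{equation}\label{doubling}
\mu(R)\ge e^{-l},\quad R+2l^2\le ck\quad\Longrightarrow\quad\mu(R+2l^2)>\tfrac32\mu(R).
\end{equation}
This suffices. Indeed, if $\mu(\eta^{-1/4})\ge e^{-l}$, we may apply \eqref{doubling} $4l$ times, because $\eta^{-1/4}+8l^3=o(k)$. This gives $(3/2)^{4l}e^{-l}\le k$, which is false for small $\eta$.

Suppose that \eqref{doubling} fails, and put $\eps=\mu(R)$. Choose $q=(x_0,\phi(x_0))$ with $|x_0|\le tR$ and $|u(x_0)|=\eps t$. Choose $p\in K$ on the graph of $\psi$ with $|p-q|\le Ct$. By (a), the map $f=f_qf_p^{-1}$ sends $p$ to $q$ and satisfies $Df=I+o(1)$ as $\eta\to0$.

Over $B(x_0,tl^2)$, the image under $f$ of the graph of $\psi$ is the graph of a holomorphic map $\psi+h$. We have $h(x_0)=u(x_0)$ and $Dh=o(1)$, so $|h|\le tk$. Every real $x$ in this ball has the form $x=f^x(x',\phi(x'))$ with $|x'|\le t(R+2l^2)$. Comparing the images of $(x',\phi(x'))$ and $(x',\psi(x'))$, we get
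\begin{equation}\label{compare}
u(x)=h(x)+u(x')+o(|u(x')|).
\end{equation}
Thus $|h|\le4\eps t$ at the real points of $B(x_0,tl^2)$. Since $\log(k/\eps)\le2l$, Lemma~\ref{propagation}(i) gives $|h|\le C\eps t$ on $B(x_0,tl)$. By Cauchy's estimate, $h(x)=u(x_0)+o(\eps t)$ whenever $|x-x_0|\le Ct$.

Now take $x'=x_0$ in \eqref{compare}. Then $|x-x_0|\le|f(q)-f(p)|\le Ct$, and so $u(x)=2u(x_0)+o(\eps t)$. This contradicts $\mu(R+2l^2)\le\frac32\eps$.
\end{proof}

\section{Structure results for the normal bundle}\label{structure}

Let $G$ be rich, and let $\Gamma\subset G$ be the group of germs at $0$ that fix $0$. The pseudogroup $G$ acts on the normal bundle $E=(K\times\C^n)/\C TK$, which we identify with $K\times\C_y^{n-d}$.

In a frame of a vector bundle, a fiberwise linear vector field on the total space is a pair $(v,L)$, where $v$ is a vector field on the base and $L$ is a matrix function. Such pairs are the sections of the {\em Atiyah bundle}. Over $K$ we allow $v$ to be complex. We write a connection as a matrix $1$-form $\omega$, with parallel sections given by $du=\omega u$. Its value at a point is equivalent to the space of {\em horizontal} pairs $(v,\omega(v))$ at that point.

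We now enlarge the ambient space so that the invariant objects we need become restrictions of holomorphic ones. The construction is a version of the algebraic hull of a cocycle, cf.\ \cite{Zi}.

\begin{Pro}\label{prepare}
Let $K_0$ be a graph as in \eqref{K} with a rich pseudogroup. Then there are a graph $K$ of the form \eqref{K} in a larger space, a holomorphic map restricting to a diffeomorphism $(K,0)\to(K_0,0)$, and a rich pseudogroup $G$ of symmetries of $K$, with the following properties.
\begin{enumerate}
\item[(i)] For some $0\le d_0\le d$, the closed invariant $1$-forms on $K$ are the linear combinations of $dx_1,\dots,dx_{d_0}$. The elements of $G$ act on the ambient coordinates $x_1,\dots,x_{d_0}$ by translations.
\item[(ii)] There is an invertible holomorphic matrix function $P(x,y)$ near $0$ whose columns form a frame of $E$ in which $G$ acts by block lower triangular matrices. Let $E_1,\dots,E_b$ be the bundles corresponding to the diagonal blocks. Then $\Gamma$ acts irreducibly on each fiber $E_i(0)$, and its image in $\GL(\C T_0K\oplus E_i(0))$ has connected Zariski closure.
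\item[(iii)] Every $\Gamma$-invariant value of a connection on $E_i$ at $0$ extends uniquely to a $G$-invariant connection. In the frame induced by $P$, the coefficients of this connection are restrictions to $K$ of holomorphic functions near $0$.
\end{enumerate}
\end{Pro}

\begin{proof}
We begin with a construction valid for any rich $G$. Let $J$ be the complex algebraic group of invertible $2$-jets of maps $(\C^n,0)\to(\C^n,0)$. Let $j_g(\zeta)\in J$ be the jet of $w\mapsto g(\zeta+w)-g(\zeta)$, and let $H$ be the Zariski closure of $\{j_g(0):g\in\Gamma\}$. Biholomorphisms lift to $Y=\C^n\times J/H$ by
$$(\zeta,aH)\mapsto(g(\zeta),j_g(\zeta)aH).$$
The map $\sigma(q)=j_{f_q}(0)H$ does not depend on the choice of $f_q$, and its graph is invariant under the lifts of $G$. By (a) it is continuous at $0$, hence everywhere. By Remark~\ref{graph} it is smooth.

If $J$ acts algebraically on a variety $Z$ and $z\in Z$ is fixed by $\Gamma$, then $z$ is fixed by $H$. Consequently:
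\begin{itemize}
\item[$(*)$] the invariant extension $q\mapsto j_{f_q}(0)z$ is the composition of $\sigma$ with the holomorphic map $aH\mapsto az$.
\end{itemize}
We modify $K_0$ and its pseudogroup in three steps.

First let $H^0$ be the identity component of $H$, and lift $\sigma$ near $0$ to the finite covering $J/H^0$. The symmetries preserving this lift form a pseudogroup that contains all elements of sufficiently small norm, and is therefore rich. Its isotropy jets are Zariski dense in $H^0$. So we may assume that $H$ is connected.

Second, apply $(*)$ to the variety of pairs consisting of a $d$-plane in $\C^n$ and a linear form on it. This shows that invariant $1$-forms on $K$ are smooth. Let $d\tau_1,\dots,d\tau_{d_0}$ be a basis of the closed real ones. They are pointwise independent, and each symmetry changes $\tau$ by a constant. Replace $K$ by the graph of $\tau$ in $\C^{d_0}\times\C^n$, and extend each symmetry by the corresponding translation. As new coordinates $x$ take $\tau$ and $d-d_0$ of the old ones. This achieves (i) and does not change $H$.

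Third, replace $K$ by the graph of $\sigma$ in $Y$ and $G$ by its lift, keeping the coordinates $x$. In the last two steps, a linear change of the remaining coordinates restores \eqref{K}. Norms and the constant $C_0$ change by bounded factors, so richness is preserved.

It remains to verify (ii) and (iii). Let $T\subset\C^n$ be the complexified tangent space at $0$ before the third step. The new normal bundle has an invariant subbundle induced by the $H$-module $\mathrm{Lie}\,J/\mathrm{Lie}\,H$, with quotient induced by the $H$-module $\C^n/T$. Choose composition series of both modules, with irreducible factors $V_i$.

The resulting filtration extends to a filtration of $\ker dx\subset TY$ by holomorphic subbundles. Indeed, at $(\zeta,aH)$, a submodule $W$ of the first module gives the subspace $aW$. A submodule $W/T$ of the second gives $(aW\cap\ker dx)\oplus T_{aH}(J/H)$. The successive quotients are the homogeneous bundles with fibers $V_i$.

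Let $H_1$ be the image of $H$ in $\GL_n$. The kernel of $H\to H_1$ is a normal unipotent subgroup, so it acts trivially on $V_i$. The quotients are thus pullbacks of homogeneous bundles $\mathcal E_i$ over $Y_1=\C^n\times\GL_n/H_1$. Choose holomorphic frames of the $\mathcal E_i$, and lift their pullbacks to a holomorphic frame $P$ adapted to the filtration. This proves (ii).

Finally, the value at $q$ of a connection on $E_i$ is a $d$-dimensional subspace of the fiber of the holomorphic Atiyah bundle of $\mathcal E_i$ at the image of $q$ in $Y_1$. A biholomorphism of $\C^n$ acts on $\mathcal E_i$ through its $1$-jet, hence on this Atiyah bundle algebraically through its $2$-jet. We may therefore apply $(*)$ to the variety $Z$ of pairs consisting of a point of $\GL_n/H_1$ and a $d$-dimensional subspace of the corresponding fiber. The connection coefficients are holomorphic functions on the open part of $Z$ where the frame is defined and $dx$ is injective on the subspace. This proves (iii).
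\end{proof}

From now on $K$ and $G$ have the properties (i)--(iii). A nearly flat invariant connection can then be large in only one way.

\begin{Lem}\label{flat}
Every invariant connection on $E_i$ whose curvature at $0$ has norm at most $1$ can be written as $\omega=\ell I+\omega'$. Here $\ell$ is a linear combination of $dx_1,\dots,dx_{d_0}$, and the coefficients of $\omega'$ extend holomorphically to a fixed ball, with a bound independent of $\omega$.
\end{Lem}

\begin{proof}
The invariant connections, if there are any, form a finite-dimensional affine space. Fix one of them, $\omega_0$, and write $\omega=\omega_0+\gamma I+\beta$, where $\gamma$ and $\beta$ are invariant and $\beta$ is traceless. The trace of the curvature bounds $d\gamma(0)$. An invariant form with $d\gamma(0)=0$ is closed. Hence $\gamma$ lies within bounded distance of a form $\ell$ as in the statement.

The traceless part of the curvature gives $|\beta\wedge\beta|\le C(1+|\beta|)$ at $0$. Suppose that $\beta$ is unbounded. A limit of $\beta/|\beta|$ at $0$ is then a nonzero $\Gamma$-equivariant linear map $v\mapsto\beta_\infty(v)$ whose values are commuting traceless matrices. The Zariski closure of $\Gamma$ permutes their finitely many joint eigenspaces. Being connected, it preserves each of them. By irreducibility the matrices are scalar, hence zero, which is a contradiction. Thus $\omega-\ell I$ lies in a bounded set of invariant connections, and (iii) completes the proof.
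\end{proof}

\section{Holomorphic approximations and their improvement}\label{core}

For a small scale $t=\theta^j$, let $\eta(t)$ be the infimum of the norms of $d$-tuples of scale $t$. By (b), for large $i$ at most $i^N$ scales have $\eta(t)>2^{-i}$. Therefore
\begin{equation}\label{dini}
\sum_{\theta^j\le r}\eta(\theta^j)^{1/2}\to0\quad\text{as }r\to0.
\end{equation}
For large $m$ and small $r$ we put
\begin{gather*}
k=k(m)=\lceil m^{\log m}\rceil,\qquad m'=\exp\big(m^{1/(2N+2)}\big),\qquad k'=k(m'),\\
\kappa=\kappa(m,r)=\frac1m+\max\{\eta(\theta^j):re^{-k}\le\theta^j\le r/m\}.
\end{gather*}
Thus $\log k'\sim m^{1/(N+1)}$.

We use the {\em dilated coordinates} $(x,y)/r$, keeping the letters $x,y,\phi$. The norm $\|g\|$ and the scale of a $d$-tuple always refer to the original coordinates. In dilated coordinates, let $U_\rho=\{|x|<\rho,\ |y|<\rho\}$. Let $G(\rho,\delta)$ be the set of $g\in G$ that are defined on $U_\rho$ and satisfy $|g-\id|\le\delta$ there.

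\begin{Def}
An {\em $m$-approximation of radius $\rho\in[1,2]$} is a holomorphic map $\psi\colon B(\rho)\to\C^{n-d}$, in dilated coordinates, such that:
\begin{enumerate}
\item[(A)] $|\phi-\psi|\le e^{-\sqrt k}$ at the real points of $B(\rho)$;
\item[(B)] for every point $\zeta$ of the graph of $\psi$ there is a holomorphic map $\Psi\colon\Pi(k)\to B(\zeta,m^{-2})$ with $\Psi(0)=\zeta$ and $|\det D\Psi^x(0)|\ge e^{-m}$, whose value at each integer point has the form $g(\zeta)$ with $g\in G(\rho,m^{-2})$.
\end{enumerate}
\end{Def}

Condition (B) is a substitute for transitivity at the complex points of the graph.

\begin{Pro}\label{step}
There are $m_0$ and $r_0>0$ with the following property. Let $m\ge m_0$ and $e^{-m}\le r\le r_0$. Let $\psi$ be an $m$-approximation of radius $\rho$ with $\|\psi\|_{C^1}\le1/2$, and suppose that $\rho':=\rho-\sqrt\kappa\ge1$. Then there is an $m'$-approximation $\psi'$ of radius $\rho'$ with $\|\psi'-\psi\|_{C^1}\le1/m$.
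\end{Pro}

The proof occupies the rest of this section. Suppose that the statement is false. Then there is a sequence of counterexamples with $m\to\infty$ and $r\to0$, and hence $\kappa\to0$.

\subsection{Conventions}
All objects below are sequences, whose index is suppressed. We choose a free ultrafilter, and every assertion is meant to hold for a set of indices belonging to it. Constants, and objects called fixed, do not depend on the index. We call a number or a function
\begin{itemize}
\item {\em moderate} if it is bounded by $\exp(m^C)$ for some $C$;
\item {\em negligible}, written $\approx0$, if it is bounded by $\exp(-m^C)$ for every $C$;
\item {\em fine} if it is bounded by $e^{-ck'}$ for some $c>0$.
\end{itemize}
Fine quantities are negligible, and both classes are stable under multiplication by moderate quantities. The number $1/r$ is moderate and $e^{-\sqrt k}$ is negligible. Our aim is to replace the negligible error in (A) by a fine one.

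Moderate complex numbers modulo negligible ones form a field $\F\supset\C$. If a quantity is negligible for every sequence of values of a parameter, then it is uniformly negligible, as one sees by choosing nearly worst values. The same applies to lower bounds $\exp(-m^C)$.

Put $\rho_C=\rho-C\kappa$, so that $\rho'<\rho_C$ for every constant $C$. We replace $y$ by the coordinate
$$u=P(x,\psi(x))^{-1}(y-\psi(x))=(u_1,\dots,u_b),$$
split into the blocks of Proposition~\ref{prepare}. In dilated coordinates, $P=P(0)+O(r)$ and $DP=O(r)$. The manifold $K$ becomes a graph $u=u_K(x)$ with $u_K\approx0$. A {\em tube} is a set of the form
$$\{|x|<\rho_C,\ |u|<\exp(-m^C)\}.$$
We increase $C$ finitely many times without comment.

By Cauchy's estimates, derivatives of moderate or negligible holomorphic functions are again moderate or negligible. A negligible or fine function on a real ball, with moderate derivatives of each order, has negligible or fine derivatives by the usual interpolation inequality. This applies in particular to $u_K$. Since $\kappa\ge1/m$, Lemma~\ref{propagation} gives the following principle.
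\begin{itemize}
\item[(P)] Let $f$ be moderate and holomorphic on $B(\rho_C)$. Suppose that $f\approx0$ on a fixed real ball about $0$, or on a complex ball of radius $\exp(-m^{C'})$ centered in $B(\rho_{C+1})$. Then $f\approx0$ on $B(\rho_{C+1})$.
\end{itemize}

We call a matrix {\em triangular} if its blocks above the diagonal are negligible. Let $g\in G(\rho,C\kappa)$, written in the coordinates $(x,u)$. At real points, $g^u(x,0)\approx0$, and $\partial_ug^u(x,0)$ agrees up to negligible terms with the action of $g$ on $E$. By (P),
\begin{equation}\label{action}
g^u(x,0)\approx0\quad\text{and}\quad\partial_ug^u(x,0)\text{ is triangular}
\end{equation}
also at complex points, uniformly in $g$. In particular, every tube contains the image under $g$ of a smaller tube. We write $\hat g(x)=g^x(x,0)$.

If $g\in G(\rho,m^{-2})$, then $Dg=I+O(1/m)$ on $U_{\rho-1/m}$ in the dilated coordinates $(x,y)$. Hence $g^{-1}$ is defined and belongs to $G$ on $U_{\rho-3/m}$.

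\subsection{Approximate vector fields}
A moderate holomorphic vector field $X$ on a tube is called {\em admissible} if $X^u-Du_K\,X^x$ is fine on $K$ and $\partial_uX^u(x,0)$ is triangular. By (P), such a field satisfies $X^u(x,0)\approx0$. Admissible fields form a module over the moderate holomorphic functions. By \eqref{action}, they are stable under pullback by $G(\rho,m^{-2})$.

The {\em $i$th symbol} of $X$ is the pair
$$\big(X^x(x,0),\ \partial_{u_i}X^{u_i}(x,0)\big).$$
For real $x$ we regard it as a section of the Atiyah bundle of $E_i$. Since $u_K$ and its derivatives are negligible, taking symbols commutes, up to negligible terms, with brackets and with the action of the symmetries used below.

Let $\mathcal X$ be the set of admissible fields that extend to a fixed ball in the {\em original} coordinates, and are moderate and tangent to $K$ up to a fine error on that ball. The ball may depend on the field. It contains $U_3$, because $r\to0$.

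The set $\mathcal X$ is closed under brackets and under linear combinations with moderate constant coefficients. It is also closed under pullback by any fixed element of $\Gamma$, and by the maps $f_q$ with $q\in K$ lying over the dilated ball $B(1/2)$. Indeed, such a pullback is defined and tangent to $K$ up to a fine error on a smaller fixed ball. Triangularity holds at the real points of a fixed dilated ball about $0$, since $G$ preserves the filtration of $E$. It then holds everywhere by (P).

By \eqref{scale}, there is a $d$-tuple $g_1,\dots,g_d$ of norm at most $e^{-2m}$ whose scale is not negligible. Let $\Phi$ be given by Lemma~\ref{interpolation} with $k'$ in place of $k$. Put
$$X_\alpha=\partial_{s_\alpha}\Phi(0,\cdot),\qquad\Delta(x)=\det\big(X_1^x(x,0),\dots,X_d^x(x,0)\big).$$
Since $r\ge e^{-m}$, we have in dilated coordinates
\begin{equation}\label{tiny}
|\Phi(s,\zeta)-\zeta|\le Ck'e^{-m}=o\big((m')^{-2}\big).
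\end{equation}

\begin{Lem}\label{fields}
We have $X_\alpha\in\mathcal X$ and $\Delta(0)\not\approx0$.
\end{Lem}

\begin{proof}
The second assertion follows from \eqref{linear} and the definition of scale.

For tangency we work in the original coordinates. Apply Proposition~\ref{first} with $\eta=(k')^{-20}$ and with a scale $t_0$ as in \eqref{scale}. Then $\log1/t_0\le C(\log k')^N=o(m)$. We obtain $\psi_0$ with $|\phi-\psi_0|\le e^{-(k')^2}$ on a real ball of radius much larger than $t_0$. In particular, $D\psi_0(0)$ is fine.

For $q$ in a fixed neighborhood of $0$ in $K$, put $F=(y-\psi_0(x))\circ f_q^{-1}$. Since $k'e^{-2m}=o(t_0)$, the function $F(\Phi(s,q))$ is defined and bounded on $\Pi(k')$. At integer points it is at most $e^{-(k')^2}$, because $g^\nu(q)\in K$. Lemma~\ref{lattice}, with $l=\lfloor ck'\rfloor$ and $c$ small, shows that it is fine on $\Pi(1)$. Hence $DF(q)X_\alpha(q)$ is fine. So $X_\alpha(q)$ lies within a fine distance of $\C T_qK$, uniformly in $q$.

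By \eqref{action} and \eqref{tiny}, the blocks of $\partial_u\Phi^u(s,x,0)$ above the diagonal are negligible at the integer points $s$. Lemma~\ref{lattice}, with $l=\lfloor m^C\rfloor$ and $C$ arbitrary, shows that they are negligible on $\Pi(1)$. Differentiation at $s=0$ gives triangularity.
\end{proof}

\subsection{Removal of denominators}

\begin{Lem}\label{division}
Let $f$ be moderate and holomorphic on $B(\rho_C)$, with $f(0)\not\approx0$. Then the following hold on a smaller ball $B(\rho_{C'})$.
\begin{enumerate}
\item[(i)] For every $z$ there is $g\in G(\rho,m^{-2})$ with $|f(\hat g(z))|\ge\exp(-m^{C'})$.
\item[(ii)] There are moderately many $h_l\in G(\rho,m^{-2})$ and uniformly moderate holomorphic functions $c_l$ with $\sum c_l\,(f\circ\hat h_l)=1$.
\end{enumerate}
\end{Lem}

\begin{proof}
If (i) fails, there is $z\in B(\rho_{C+1})$ at which all values $f(\hat g(z))$ are uniformly negligible. Take $\Psi$ from (B) at $(z,\psi(z))$. Then $f\circ\Psi^x$ is moderate on $\Pi(k)$ and negligible at the integer points. Since $k$ exceeds every power of $m$, we can apply Lemma~\ref{lattice} with $l$ of the order of any power of $m$. Thus $f\circ\Psi^x\approx0$ on $\Pi(1)$. By the lower bound on the Jacobian, $\Psi^x(\Pi(1))$ contains $B(z,ce^{-2m})$. Now (P) gives $f(0)\approx0$, a contradiction.

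The functions $f\circ\hat g$ have uniformly moderate derivatives. So each lower bound in (i) persists, up to a factor $2$, on a ball of radius $\exp(-m^{C''})$. Moderately many such balls cover $B(\rho_{C'})$. Theorem~\ref{skoda} and the mean value inequality give (ii).
\end{proof}

For $g\in G(\rho,m^{-2})$, let $\Delta_g(x,u)$ be the determinant of the $x$-components of $g^*X_1,\dots,g^*X_d$. By the chain rule and \eqref{action},
\begin{equation}\label{det}
\det D\hat g(x)\,\Delta_g(x,0)\approx\Delta(\hat g(x)).
\end{equation}
Apply Lemma~\ref{division} to $f=\Delta$. The function $\sum c_l\det D\hat h_l\,\Delta_{h_l}$ is $\approx1$ for $u=0$, so it has a bounded inverse on a tube. By Cramer's rule we obtain admissible fields
\begin{equation}\label{system}
Z_\alpha=\partial_{x_\alpha}+A_\alpha(x,u)\,\partial_u,\qquad 1\le\alpha\le d,
\end{equation}
as combinations of the pullbacks $h_l^*X_1,\dots,h_l^*X_d$ with moderate coefficients. Thus $u_K$ solves the system $du=A(x,u)$, where $A=\sum A_\alpha dx_\alpha$, up to a fine error.

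Let $\Omega_i(x)=\partial_{u_i}A^{u_i}(x,0)$ be the diagonal blocks of the linearization. So far they are only known to be moderate, which is too weak for Gronwall's inequality.

\subsection{The diagonal blocks}
By an {\em equation} we mean a moderate holomorphic map $F$ on a tube that is fine on $K$. By (P), every equation satisfies $F(x,0)\approx0$. We say that the block $i$ is {\em solved} if there is an equation $F_i$ with
$$\partial_{u_i}F_i(x,0)\approx I,\qquad\partial_{u_j}F_i(x,0)\approx0\quad\text{for }j>i.$$

\begin{Lem}\label{dichotomy}
For each $i$, either the block $i$ is solved, or
\begin{equation}\label{reduced}
\Omega_i=\ell_iI+O(1)
\end{equation}
on some $B(\rho_C)$, where $\ell_i$ is a combination of $dx_1,\dots,dx_{d_0}$ with moderate constant coefficients.
\end{Lem}

\begin{proof}
The values at $x=0$ of the $i$th symbols of the fields in $\mathcal X$ form a $\Gamma$-invariant $\F$-vector space $\mathfrak m$ of pairs $(v,L)$. By Lemma~\ref{fields}, the projection $(v,L)\mapsto v$ maps $\mathfrak m$ onto $\F^d$. Let $\mathfrak m_0$ be its kernel.

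Suppose first that $\mathfrak m_0\ne0$. The common kernel of the matrices in $\mathfrak m_0$ is a proper $\Gamma$-invariant subspace of $E_i(0)\otimes\F$. By Burnside's theorem, $\Gamma$ spans the endomorphisms of $E_i(0)$, so this kernel is zero. Hence we can form an invertible matrix over $\F$ from rows of elements of $\mathfrak m_0$.

Let $X\in\mathcal X$ have symbol $(0,L)$ at $0$. Then
$$X^{u_i}-\sum_\alpha X^{x_\alpha}A^{u_i}_\alpha$$
is an equation. On $u=0$, its $u_j$-derivatives are negligible for $j>i$, and its $u_i$-derivative at $x=0$ is $\approx L$. Selecting rows of such equations, we get an equation $F$ with $\partial_{u_j}F(x,0)\approx0$ for $j>i$, such that $f(x)=\det\partial_{u_i}F(x,0)$ satisfies $f(0)\not\approx0$.

For $g\in G(\rho,m^{-2})$, the map $F\circ g$ is again an equation. By \eqref{action}, its $u_j$-derivatives on $u=0$ are negligible for $j>i$, and
$$\det\partial_{u_i}(F\circ g)(x,0)\approx f(\hat g(x))\det\partial_{u_i}g^{u_i}(x,0).$$
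The last factor is $1+o(1)$. Apply Lemma~\ref{division}(ii) to $f$. Multiply each $F\circ h_l$ by the adjugate of its $u_i$-derivative on $u=0$, and by $c_l/\det\partial_{u_i}h_l^{u_i}(x,0)$. The sum over $l$ shows that the block $i$ is solved.

Suppose now that $\mathfrak m_0=0$. Then $\mathfrak m$ is a $\Gamma$-invariant value at $0$ of a connection, with coefficients in $\F$. Since $1/r$ is moderate, we may view it in the original coordinates. There, $\Gamma$-invariance is a fixed system of affine equations over $\C$. Every solution over $\F$ is therefore represented by a moderate sequence of complex solutions. Proposition~\ref{prepare}(iii) then gives a moderate invariant connection $\omega$ on $E_i$ for which the symbol of every $X\in\mathcal X$ is horizontal at $0$, up to negligible terms.

Applying this to the fields $f_q^*X$, we see that the same holds at all real points of $B(1/2)$. In particular it holds for the $X_\alpha$ and for their brackets. Since $\Delta(0)\not\approx0$, the curvature of $\omega$ at $0$ is negligible. So Lemma~\ref{flat} gives $\omega=\ell_iI+\omega'$.

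By the invariance of $\omega$, the symbols of the fields $h_l^*X_\alpha$ used in \eqref{system} are also horizontal up to negligible terms, at the real points of $B(1/4)$. The same is then true of the $Z_\alpha$. This means that
$$\Omega_i(x)\approx\ell_iI+\omega'(x,\psi(x))$$
at those points. By (P), it holds on a complex ball $B(\rho_C)$, which proves \eqref{reduced}.
\end{proof}

If the block $i$ is solved, we replace
\begin{equation}\label{modify}
A^{u_i}\quad\text{by}\quad A^{u_i}-\Omega_iF_i.
\end{equation}
The fields \eqref{system} remain admissible, the new $\Omega_i$ is negligible, and the other diagonal blocks do not change. We may therefore assume that \eqref{reduced} holds for every $i$.

\begin{Lem}\label{flow}
Assume \eqref{reduced} for all $i$. Let $(x_0,u_0)$ lie in a sufficiently small tube over $B(\rho_C)$, and let $x_1\in B(\rho_C)$ satisfy $|\ell_i(x_1-x_0)|<3m$ for all $i$. Then the solution of $du=A(x,u)$ along the segment from $x_0$ to $x_1$, with initial value $u_0$, exists. Its final value $V(x_0,x_1,u_0)$ is holomorphic and bounded. Moreover:
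\begin{enumerate}
\item[(i)] $V\approx0$ if $u_0\approx0$;
\item[(ii)] $\partial_{u_0}V(x_0,x_1,0)$ is triangular, and its $i$th diagonal block is
$$\approx e^{\ell_i(x_1-x_0)}\big(I+O(|x_1-x_0|)\big);$$
\item[(iii)] $V(x_0,x_1,u_K(x_0))-u_K(x_1)$ is fine for real $x_0,x_1$.
\end{enumerate}
\end{Lem}

\begin{proof}
Use $\Lambda^{-i}u_i$ as new variables, with $\Lambda$ moderate and large. The blocks of $\partial_uA(x,0)$ below the diagonal become bounded, and those above it remain negligible. Parametrize the segment by $[0,1]$. The second derivatives of $A$ are moderate, so the resulting ordinary differential equation has Lipschitz constant $O(m)$ on a sufficiently small tube.

Gronwall's inequality now amplifies errors only by the moderate factor $e^{Cm}$. Since $A(x,0)\approx0$, solutions starting in a still smaller tube exist and satisfy (i). The same inequality gives (iii), and (ii) follows from the variational equation.
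\end{proof}

The next lemma excludes rapid oscillation. It is the reason for the second term in the definition of $\kappa$.

\begin{Lem}\label{resonance}
Assume \eqref{reduced} for all blocks. If $\lambda:=|\ell_i|=\max_j|\ell_j|>m$, then the block $i$ is solved.
\end{Lem}

\begin{proof}
Let $t$ be the largest power of $\theta$ not exceeding $r/(C_0\lambda)$. Since $\lambda$ is moderate, $re^{-k}\le t\le r/m$. So there is a $d$-tuple of scale $t$ and norm at most $2\kappa$.

By Proposition~\ref{prepare}(i), for each member $g$ of this tuple the numbers $a_j=\ell_j(g^x(x,u)-x)$ are constant. They satisfy $|a_j|\le1$ by the choice of $t$. The determinant condition in Definition~\ref{rich} allows us to choose $g$ with $|a_i|\ge c$. In dilated coordinates, $|g(0)|\le1/m$ and $Dg=I+O(\kappa)$ on $U_3$. Thus $g\in G(\rho,C\kappa)$ and $\partial_ug^u(x,0)=I+o(1)$.

Define on a tube
$$F(x,u)=V\big(g^x(x,u),\,x,\,g^u(x,u)\big)-u.$$
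Since $g$ preserves $K$, Lemma~\ref{flow}(iii) shows that $F$ is an equation. By Lemma~\ref{flow}(i) and Cauchy's estimate on a ball of radius $1/\lambda$, we have $\partial_{x_0}V\approx0$ at the relevant points over $u=0$. Hence, by \eqref{action} and Lemma~\ref{flow}(ii), the matrix $\partial_uF(x,0)$ is triangular, and its $i$th diagonal block is
$$(e^{-a_i}-1)I+o(1),$$
uniformly in $x$. As $c\le|a_i|\le1$, this block has a bounded holomorphic inverse. Multiplying $F^{u_i}$ by that inverse gives the required $F_i$.
\end{proof}

\subsection{End of the proof of Proposition~\ref{step}}
Each application of Lemma~\ref{resonance}, followed by \eqref{modify}, replaces the largest $\ell_i$ by zero. After at most $b$ applications we have $|\ell_i|\le m$ for all $i$.

By Lemma~\ref{flow}, the map $u'(x)=V(0,x,u_K(0))$ is then holomorphic and negligible on some $B(\rho_C)$, and $u'-u_K$ is fine at the real points. Put
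$$\psi'(x)=\psi(x)+P(x,\psi(x))\,u'(x).$$
On $B(\rho')$ we have $\|\psi'-\psi\|_{C^1}\le1/m$. Condition (A) holds for $m'$, because fine quantities are smaller than $e^{-\sqrt{k'}}$.

To verify (B), let $\zeta=(z,\psi'(z))$ with $z\in B(\rho')$. Choose $g$ by Lemma~\ref{division}(i) for $f=\Delta$, and put
$$\Psi(s)=g^{-1}\big(\Phi(s,g(\zeta))\big),\qquad s\in\Pi(k').$$
By \eqref{tiny}, $\Psi$ takes values in $B(\zeta,(m')^{-2})$, and the maps $g^{-1}\circ\Phi(\nu,\cdot)\circ g$ belong to $G(\rho',(m')^{-2})$ for integer $\nu$. Finally, $\det D\Psi^x(0)\approx\Delta_g(z,0)$. By \eqref{det}, its modulus is at least $\exp(-m^C)\ge e^{-m'}$.

Thus $\psi'$ is an $m'$-approximation as required. This contradicts the choice of our sequence and proves the proposition.\qed

\section{Proofs of Theorems~\ref{main} and \ref{cr}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
A real-analytic submanifold is clearly analytically homogeneous. Conversely, let $K$ be locally closed and analytically homogeneous. By Theorem~\ref{smooth} it is a smooth submanifold, and we may assume that its dimension and codimension are positive. Choose analytic coordinates near a given point and complexify the diffeomorphisms. Then $K$ has the form \eqref{K}, and its symmetries act transitively. By Propositions~\ref{isrich} and \ref{prepare}, it suffices to show that $\phi$ is analytic near $0$ in the setting of \S\ref{core}. The original manifold is then locally the image of a real-analytic manifold under a real-analytic embedding.

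We first construct an initial approximation. Let $m=m_1$ be large, and put $k=k(m)$ and $\eta=k^{-20}$. Choose a $d$-tuple of norm at most $\eta$ and of scale $t$ as in \eqref{scale}, and put $r=k^2t$. For large $m$ we have $e^{-m}\le r\le r_0$, and $r\to0$ as $m\to\infty$. In dilated coordinates, Proposition~\ref{first} gives a map $\psi_1$ on $B(2)$ with $\|\psi_1\|_{C^1}\le1/4$ that satisfies (A).

For (B), take $\Psi=\Phi(\cdot,\zeta)$ from Lemma~\ref{interpolation}. In the original coordinates, $g_\alpha(\zeta)-\zeta=g_\alpha(0)+o(t)$ for $|\zeta|\le3r$. By \eqref{linear}, in dilated coordinates $\Phi$ moves the points of $U_2$ by at most $C/k\le m^{-2}$, and $|\det D\Psi^x(0)|\ge ck^{-2d}\ge e^{-m}$. So $\psi_1$ is an $m_1$-approximation of radius $2$.

We now keep $r$ fixed and put $m_{j+1}=m_j'$. For large $m_1$ we have $m_{j+2}>e^{k(m_j)}$ for all $j$. Each scale therefore lies in at most two of the intervals $[re^{-k(m_j)},r/m_j]$, and
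$$\sum_j\sqrt{\kappa(m_j,r)}\le\sum_jm_j^{-1/2}+2\sum_{\theta^i\le r}\eta(\theta^i)^{1/2}.$$
By \eqref{dini}, the right-hand side is less than $1/4$ if $m_1$ is large enough.

Proposition~\ref{step} can thus be applied indefinitely. It gives $m_j$-approximations $\psi_j$ of radii greater than $1$, with $\|\psi_j\|_{C^1}\le1/2$ and $\|\psi_{j+1}-\psi_j\|_{C^1}\le1/m_j$. They converge uniformly on $B(1)$ to a holomorphic map. By (A), the limit equals $\phi$ at the real points. Hence $\phi$ is real-analytic near $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cr}]
Assume (i). By Theorem~\ref{main}, $K$ is a real-analytic submanifold. Biholomorphisms preserve the dimension of the complex tangent space, so $K$ is CR. They restrict to real-analytic CR-equivalences, which gives (ii).

Assume (ii), and let $p\in K$. By \cite[Theorem~1.2]{Z}, a connected real-analytic CR-manifold with pairwise CR-equivalent germs has at each point a finite-dimensional Lie algebra of germs of real-analytic infinitesimal CR-automorphisms that spans the tangent space. In suitable holomorphic coordinates near $p$, the manifold $K$ is a generic submanifold of a coordinate subspace. These infinitesimal automorphisms extend uniquely to real parts of holomorphic vector fields on that subspace, see \cite{BER}. Extend them to $M$ so that they are independent of the remaining coordinates. By Lie's second theorem they generate a local action by biholomorphisms, whose local orbit through $p$ is $(K,p)$. This is (iii).

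Finally, (iii) implies that the biholomorphic equivalence classes of points of $K$ are open in $K$. Since $K$ is connected, (i) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sections}]
The image of the section is closed, so it is a real-analytic submanifold by Theorem~\ref{main}. By Remark~\ref{graph}, its projection to the base is a real-analytic diffeomorphism. The section is the inverse of this projection.
\end{proof}

\begin{thebibliography}{RSS}

\bibitem[BER]{BER} M.~S.~Baouendi, P.~Ebenfelt, L.~P.~Rothschild, {\em Real Submanifolds in Complex Space and Their Mappings}, Princeton University Press, 1999.

\bibitem[C]{C} H.~Cartan, {\em Sur les groupes de transformations analytiques}, Hermann, Paris, 1935.

\bibitem[D]{D} G.~Della Sala, Curves homogeneous under analytic transformations, arXiv:1602.02525.

\bibitem[GV]{GV} V.~Gelfreich, A.~Vieiro, Interpolating vector fields for near identity maps and averaging, {\em Nonlinearity} {\bf 31} (2018).

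\bibitem[KT]{KT} A.~N.~Kolmogorov, V.~M.~Tikhomirov, $\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces, {\em Uspekhi Mat. Nauk} {\bf 14} (1959).

\bibitem[L]{L} A.~V.~Loboda, Different definitions of homogeneity of real hypersurfaces in $\C^2$, {\em Math. Notes} {\bf 64} (1998).

\bibitem[N]{N} A.~I.~Neishtadt, The separation of motions in systems with rapidly rotating phase, {\em J. Appl. Math. Mech.} {\bf 48} (1984).

\bibitem[RSS]{RSS} D.~Repov\v s, A.~B.~Skopenkov, E.~V.~\v S\v cepin, $C^1$-homogeneous compacta in $\R^n$ are $C^1$-submanifolds of $\R^n$, {\em Proc. Amer. Math. Soc.} {\bf 124} (1996), 1219--1226.

\bibitem[Sk]{Sk} H.~Skoda, Application des techniques $L^2$ \`a la th\'eorie des id\'eaux d'une alg\`ebre de fonctions holomorphes avec poids, {\em Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf 5} (1972), 545--579.

\bibitem[S]{S} A.~Skopenkov, A characterization of submanifolds by a homogeneity condition, {\em Topology Appl.} {\bf 154} (2007); arXiv:math/0606470.

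\bibitem[W]{W} A.~Wilkinson, The cohomological equation for partially hyperbolic diffeomorphisms, {\em Ast\'erisque} {\bf 358} (2013); arXiv:0809.4862.

\bibitem[Z]{Z} D.~Zaitsev, On different notions of homogeneity for CR-manifolds, {\em Asian J. Math.} {\bf 11} (2007); arXiv:math/0608300.

\bibitem[Zi]{Zi} R.~J.~Zimmer, {\em Ergodic Theory and Semisimple Groups}, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
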